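# Optimal Quantum Multi-Solution Search with Applications to Chains of Proofs of Work

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proof-of-work (PoW) blockchain is secure only if an attacker cannot quickly build a long chain of PoWs. Cojocaru, Garay, Kiayias, Song and Wallden [Quantum 2023] bounded the probability that $N$ quantum hash queries yield a chain of length $k$ by $(e^2(N/k+1)^2p)^k$, where $p$ is the success probability of one classical query. They derived this from the problem of finding $k$ solutions of a Bernoulli($p$) random function.

We show that the optimal success probability in both problems is governed by a Chebyshev polynomial constrained to have a zero of order $k$. For Bernoulli search on a large domain, our upper bound is attained with $2k$ additional queries, for all $N$, $k$ and $p\le 1/2$. For chains, it is attained in the limit $p\to0$ for every fixed $k$. The algorithms are quantum walks on the number of solutions found, and they beat repeated Grover search. For example, two solutions cost only $\sqrt3$ times as much as one.

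As an application, the optimal mining rate in the quantum random oracle model is asymptotically $\sqrt{2p}$ blocks per query. The earlier upper bound was $e\sqrt p$.

## 1 Introduction

In Bitcoin, a miner earns the right to append a block by finding an input whose hash is unusually small. Each such *proof of work* includes the hash of its predecessor. An attacker who wants to rewrite history must therefore solve a sequence of puzzles, each determined by the solution of the one before. Cojocaru et al. [CGK+23] isolated two query problems that capture this task.

**Definition (Chain-of-PoWs, informal).** *For random functions $h_i$, a target $T$ and a starting value $x_0$, find $y_0,\dots,y_{k-1}$ such that every value $x_{i+1}=h_i(x_i,y_i)$ is below $T$.*

**Definition ($k$-BerSearch, informal).** *Each input of a Boolean function is a solution independently with probability $p$. Find $k$ distinct solutions.*

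Write $p$ also for the probability that a hash is below $T$. The main theorem of [CGK+23] says that $N$ quantum queries solve Chain-of-PoWs with probability at most
$$\bigl(e^2(N/k+1)^2\,p\bigr)^k. \tag{1}$$
This limits a miner to about $e\sqrt p$ blocks per query. Running Grover's algorithm block by block gives $\frac2\pi\sqrt p$, since each iteration computes and uncomputes a hash. The gap matters because consensus is a race, and the constant decides which side wins. This leads to the following question.

> *What is the best success probability of an $N$-query quantum algorithm for these problems, and which algorithm achieves it?*

### 1.1 Our Contributions

Consider the functions $g(\varphi)=\sin^k\varphi\cdot C(\cos\varphi)$, where $C$ is a real polynomial of degree at most $n-k$ and $|g|\le1$ everywhere. Let $\tau_{n,k}(\alpha)$ be the largest value that such a $g^2$ takes on $[0,\alpha]$, and let
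$$\Phi_k(t)=\lim_{n\to\infty}\tau_{n,k}(t/n).$$
For instance, $\Phi_1(t)=\sin^2t$ and $\Phi_2(t)=\cos^2\sqrt{t^2+\pi^2/4}$, until these first reach $1$.

**Theorem (Chains, informal).** *Let $p\le1/2$ and $\alpha_p=\arccos\frac{1-2p}{1-p}\approx\sqrt{2p}$. No $N$-query algorithm solves Chain-of-PoWs with probability above $\tau_{N+k,k}(\alpha_p)$. If $k$ is fixed, $p\to0$ and $N\sqrt{2p}\to t$, then both this bound and the optimal probability tend to $\Phi_k(t)$.*

**Theorem (Bernoulli search, informal).** *Let $p=\sin^2\theta\le1/2$. For all $N$ and $k$, the optimal success probability for $k$-BerSearch lies between $\tau_{N-k,k}(2\theta)$ and $\tau_{N+k,k}(2\theta)$.*

**Query complexity.** The second theorem determines, to within $\pm k$, the number of queries needed for any prescribed success probability. As $p\to0$, finding two solutions with probability tending to $1$ takes $\frac{\sqrt3\pi}{4}p^{-1/2}$ queries. For $k$ solutions, the success probability rises from near $0$ to $1$ at $N=\frac12(k\pm O(k^{1/3}))\,p^{-1/2}$.

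**Mining.** A simplified form of the first theorem improves (1) by a factor $(2-2p)^k$. The theorem is informative even for $k=1$: a hash preimage can be found with $\sqrt2$ times fewer queries than the compute–uncompute implementation of Grover's algorithm uses, and this is optimal. Table 1 gives the resulting rates.

| | Repeated Grover search | Upper bound of [CGK+23] | Optimum (this work) |
|---|---|---|---|
| Solutions per Boolean query | $\frac4\pi\sqrt p$ | $e\sqrt p$ | $2\sqrt p$ |
| Chained blocks per hash query | $\frac2\pi\sqrt p$ | $e\sqrt p$ | $\sqrt{2p}$ |

*Table 1: Rates for $k\to\infty$ and $p\to0$.*

### 1.2 Technical Overview

**Hardness.** The recording technique assigns a *level* to the oracle's state, roughly the number of solutions recorded. A query rotates adjacent levels into each other by a bounded angle. This angle is $2\theta$ for a Boolean oracle, but only $\alpha_p$ for a hash oracle. Earlier analyses add up the effects of these rotations with the triangle inequality. We instead treat the angle as a variable. The probability of reaching level $k$ becomes a bounded trigonometric polynomial with a zero of order $2k$, so it is at most $\tau$.

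**Algorithms.** The main difficulty is to realize the extremal polynomial. We use a coined walk on the levels $0,\dots,k$, with coins that depend on the level and the time. Its amplitudes are orthogonal polynomials for measures supported on the extremal points. Suitable coins exist provided that certain expansion coefficients are nonnegative. We prove this by combining an optimality condition with a coupling of birth–death chains.

To run the walk on a hash function, we also need a search subroutine that rotates by $\sqrt{2p}$ per query. It works with a superposition of "hash computed" and "hash not computed".

### 1.3 Related Work

Zalka [Zal99] proved that Grover's algorithm is exactly optimal for finding one solution with a Boolean oracle. Restarting [BBHT98] and weak measurements [FH26] reduce the expected cost of one search by about 12% and 18%. For many solutions, our walk saves $1-2/\pi\approx36\%$.

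The closest work on many solutions is [CGK+23], which adapts Zhandry's recording technique [Zha19]. Hamoudi and Magniez [HM21] obtained a related bound independently. Later work treats hybrid classical–quantum algorithms [CGS23] and general multi-output games [CGLS24]. These results do not identify the optimal probability for $k\ge2$; Appendix A compares the bounds. Strategic aspects of Grover-based mining are studied in [Sat20, MS26].

Our upper bound uses the polynomial method [BBC+01]. Polynomials with many prescribed zeros already underlie the direct product theorems of [Aar05, KSW07]. Constrained Chebyshev polynomials were studied by Lachance, Saff and Varga [LSV79]. Turning a bounded polynomial into an algorithm is the idea of quantum signal processing [LYC16], though here all operations between queries must preserve the level. The constant $\sqrt3\pi/2$ that arises for $k=2$ is known from the optimal control of three-level systems [BCG+02].

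## 2 Preliminaries

Throughout, $k\ge1$ and $p=\sin^2\theta$ with $0<\theta\le\pi/4$. We write
$$\mathrm{Rot}(\varphi)=\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix}.$$

### 2.1 Recording Queries

Let $h$ be a function on a finite domain whose values are i.i.d. bit strings. Let $S$ be a set of values of total probability $p$. A query is the map $|i,b\rangle\mapsto|i,b\oplus h(i)\rangle$. A controlled query, or a query to only some output bits, also costs one query: the unwanted bits are directed to qubits in state $|+\rangle$.

Following [Zha19, CGK+23], we store each value $h(i)$ in a quantum *cell*, initialized to
$$|\bot\rangle=\sum_x\sqrt{\Pr[h(i)=x]}\,|x\rangle=\cos\theta\,|\bar s\rangle+\sin\theta\,|s\rangle .$$
Here $|s\rangle$ and $|\bar s\rangle$ are unit vectors supported on $S$ and on its complement. Queries read the cells, and the algorithm's view is unchanged.

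Let $\Pi$ project a cell onto the values in $S$. Let $W$ be the rotation in the plane of $|s\rangle,|\bar s\rangle$ that takes $|\bar s\rangle$ to $|\bot\rangle$. Define the projector
$$E=W\Pi W^\dagger=\Pi+|\bar s\rangle\langle\bar s|-|\bot\rangle\langle\bot| . \tag{2}$$
The *level* is the observable $L=\sum_iE_i$, where $E_i$ acts on cell $i$. The initial state has level $0$, and operations on the algorithm's own registers commute with $L$.

### 2.2 Constrained Chebyshev Polynomials

Fix $n\ge k$, and put $m=n-k$ and $\rho(z)=1-z^2$. Chebyshev's alternation theorem for the weight $\rho^{k/2}$ (see [LSV79]) gives a unique real polynomial $C$ of degree $m$ such that
$$\rho^{k/2}|C|\le1\ \text{ on }[-1,1],\qquad \rho(z_i)^{k/2}C(z_i)=(-1)^i \tag{3}$$
at some points $1>z_0>\dots>z_m>-1$, which we call *nodes*.

By uniqueness, $C$ has the parity of $m$. The derivative of $\rho^{k/2}C$ is $\rho^{k/2-1}$ times a polynomial of degree $m+1$, so the nodes are its only zeros in $(-1,1)$. Hence the nodes are symmetric about $0$, and
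$$g_{n,k}(\varphi)=\sin^k\varphi\; C(\cos\varphi)$$
increases from $0$ to $1$ on $[0,\alpha_{n,k}]$, where $\alpha_{n,k}=\arccos z_0\le\pi/2$. For $0\le\alpha\le\pi/2$, define
$$\tau_{n,k}(\alpha)=g_{n,k}\bigl(\min\{\alpha,\alpha_{n,k}\}\bigr)^2 .$$
Set $\tau_{n,k}=0$ for $n<k$. The next lemma shows that this agrees with the definition in Section 1.1.

**Lemma 1.** *If $R$ is a real polynomial of degree at most $2m$ and $0\le\rho^kR\le1$ on $[-1,1]$, then $(\rho^kR)(\cos\alpha)\le\tau_{n,k}(\alpha)$.*

*Proof.* Only the case $\cos\alpha>z_0$ needs an argument. The polynomial $C^2-R$ is nonnegative at the $m+1$ nodes and nonpositive at the $m$ zeros of $C$ between them. Interpolate it at these $2m+1$ points. To the right of $z_0$ the Lagrange basis polynomials alternate in sign, and the one for $z_0$ is positive. Every term of the interpolation formula is therefore nonnegative. ∎

The following estimates are proved in Appendix B.

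**Lemma 2.**

1. *If $n\to\infty$ and $n\alpha\to t>0$, then $\tau_{n,k}(\alpha)$ tends to a limit $\Phi_k(t)$. For $k=1,2$ it is given by the formulas of Section 1.1.*
2. *Let $t=n\sin\alpha>0$. Then $\tau_{n,k}(\alpha)\le(et/2k)^{2k}$. If $t<k$ and $w=\sqrt{1-t^2/k^2}$, then*
$$\tau_{n,k}(\alpha)\le e^{-2k(\operatorname{artanh}w-w)}\le e^{-2kw^3/3}.$$
3. *If $n\sin\alpha\ge k+3k^{1/3}$, then $\tau_{n,k}(\alpha)=1$.*

## 3 Optimal Query Complexity of $k$-BerSearch

> **Problem $k$-BerSearch.**
> **Given:** an oracle for a Boolean function $F$ with i.i.d. Bernoulli($p$) values.
> **Goal:** output $k$ distinct inputs on which $F$ equals $1$.

Let $P_{\rm Ber}(N,k)$ be the supremum of the success probability over all finite domains and all $N$-query algorithms.

**Theorem 3.** *For all $N$ and $k$,*
$$\tau_{N-k,k}(2\theta)\le P_{\rm Ber}(N,k)\le\tau_{N+k,k}(2\theta).$$
*In particular, $P_{\rm Ber}(N,k)\to\Phi_k(t)$ if $k$ is fixed, $p\to0$ and $2N\sqrt p\to t>0$.*

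We first set up a framework that also covers hash oracles and state three lemmas about it. We then prove the lemmas in turn and combine them.

### 3.1 A Framework of Level Processes

**Definition (Steps and processes).** Let $L$ be an observable with nonnegative integer eigenvalues on a finite-dimensional space, and let $0<\alpha\le\pi/2$. A unitary $U$ is an *$\alpha$-step* if some projector $E'$ commuting with $L$ satisfies
$$[U,L-E']=0,\qquad \|[U,E']\|\le\sin\alpha .$$
An *$(n,\alpha)$-process* starts at level $0$ and applies $n$ such steps, interleaved with unitaries that commute with $L$.

For a query we take $E'=\sum_i|i\rangle\langle i|\otimes E_i$, which is $E$ on the addressed cell. The first condition then holds because the query does not touch other cells.

**Lemma 4.** *Suppose that a query is an $\alpha$-step and $\alpha\ge\theta$. Let an $N$-query algorithm be followed by a verifier that adaptively reads $k$ distinct cells and accepts if all their values are in $S$. Then the acceptance probability is at most the probability that some $(N+k,\alpha)$-process ends at level at least $k$.*

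**Lemma 5.** *Every $(n,\alpha)$-process ends at level at least $k$ with probability at most $\tau_{n,k}(\alpha)$.*

This bound is attained in a space of dimension $2k$.

**Definition (Level walk).** The basis states are $|j,\uparrow\rangle$ for $0\le j<k$ and $|j,\downarrow\rangle$ for $0<j\le k$, where $j$ is the level. The *shift* $U_\varphi$ applies $\mathrm{Rot}(\varphi)$ to each pair $(|j,\uparrow\rangle,|j+1,\downarrow\rangle)$. A *coin* is a unitary that preserves the level.

**Lemma 6.** *For $n\ge k$ there are coins $K_0,\dots,K_{n-1}$ such that, for every $\varphi$,*
$$\langle k,\downarrow|\,U_\varphi K_{n-1}\cdots U_\varphi K_0\,|0,\uparrow\rangle=g_{n,k}(\varphi).$$

### 3.2 Bounding the Success Probability by the Level

*Proof of Lemma 4.* Run the verifier coherently, keeping its addresses and reading each cell by a query $O$ into a fresh register. After each of these $k$ queries, apply $W$ to the cell just read.

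Since $O$ commutes with $\Pi$ and $EW=W\Pi$, on the addressed cell we have
$$[WO,E]=WO(E-\Pi).$$
By (2) this has norm $\sin\theta$, so $WO$ is an $\alpha$-step.

The verifier never returns to a cell, so the operators $W$ can be moved to the end and do not affect acceptance. On an accepting branch, the $k$ cells lie in the range of $\Pi$ before these operators and in the range of $E$ after them. The accepting part of the final state thus has level at least $k$. ∎

### 3.3 Bounding the Level

*Proof of Lemma 5.* Let $U$ be an $\alpha$-step. The projector $E'$ splits the eigenspace $L-E'=j$ into a part of level $j$ and a part of level $j+1$. Applying the cosine–sine decomposition in each eigenspace gives
$$U=V_1\Bigl(I\oplus\bigoplus_l\mathrm{Rot}(\beta_l)\Bigr)V_2,\qquad 0\le\beta_l\le\alpha . \tag{4}$$
Here $V_1,V_2$ commute with $L$, and each rotation acts on two vectors of adjacent levels.

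Put $r_l=\sin\beta_l/\sin\alpha$. The matrix
$$r_l\,\mathrm{Rot}(\varphi)+i\sqrt{1-r_l^2}\;\mathrm{diag}(1,-1)$$
is unitary for all real $\varphi$. At $\varphi=\alpha$ its entries have the same moduli as those of $\mathrm{Rot}(\beta_l)$. The two matrices therefore differ by diagonal unitaries on the left and right, which we absorb into $V_1,V_2$. We obtain a family of unitaries
$$U(\varphi)=M_0+M_1\cos\varphi+M_2\sin\varphi,\qquad U(\alpha)=U,$$
where $M_0,M_1$ preserve the level and $M_2$ changes it by $\pm1$.

Replace every step of the process by its family and expand the final state. A term of level $j$ contains $b$ factors $\sin\varphi$, where $b\ge j$ and $b\equiv j\pmod2$. So the level-$j$ component is $\sin^j\varphi$ times a vector polynomial in $z=\cos\varphi$ of degree at most $n-j$.

The probability of level at least $k$ is therefore zero if $n<k$. Otherwise it equals $\rho(z)^kR(z)$ with $\deg R\le2m$. It lies in $[0,1]$ for every $\varphi$, and Lemma 1 applies. ∎

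### 3.4 Attaining the Bound

*Proof of Lemma 6.* We define the intended amplitudes, show how the shift acts on them, and then choose the coins.

**Orthogonal polynomials.** Let $\omega(z)=\prod_i(z-z_i)$. For $0\le j\le k$ define the measure
$$\nu_j=\sum_{i=0}^m\frac{C(z_i)}{\omega'(z_i)}\,\rho(z_i)^j\,\delta_{z_i}.$$
It is symmetric, and it is positive because $C(z_i)$ and $\omega'(z_i)$ both have sign $(-1)^i$.

For $0\le d\le m$, let $q_{j,d}$ be its monic orthogonal polynomial of degree $d$, and let $\lambda_{j,d}=\int q_{j,d}^2\,d\nu_j$. The polynomial $q_{j,d}$ has the parity of $d$. Set $q_{j,-1}=0$ and $q_{j,m+1}=\omega$. Note that $\omega$ is the only monic polynomial of degree $m+1$ orthogonal to all lower degrees.

For $r<m$, equation (3) gives $\int z^rC\,d\nu_k=\sum_iz_i^r/\omega'(z_i)=0$. Hence $C=\ell\,q_{k,m}$, where $\ell>0$ is the leading coefficient of $C$.

**The action of the shift.** For $0\le j<k$ put $\sigma_{j,0}=1$ and
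$$\sigma_{j,d}=\frac{\lambda_{j+1,d-1}}{\lambda_{j,d}+\lambda_{j+1,d-1}}\qquad(1\le d\le m),$$
and write $\bar\sigma=1-\sigma$. We claim that, for $0\le d\le m$,
$$q_{j,d+1}=\sigma_{j,d}\,z\,q_{j,d}-\bar\sigma_{j,d}\,\rho\,q_{j+1,d-1},\qquad
q_{j+1,d}=\sigma_{j,d}\,q_{j,d}+\bar\sigma_{j,d}\,z\,q_{j+1,d-1}.$$
Both right-hand sides are monic and have the correct degree and parity. Since $\nu_{j+1}=\rho\nu_j$, orthogonality to lower powers is automatic except against $z^{d-1}$ in the first formula and $z^{d-2}$ in the second. When these exponents are nonnegative, the integrals are $\pm(\sigma_{j,d}\lambda_{j,d}-\bar\sigma_{j,d}\lambda_{j+1,d-1})=0$. This proves the claim. With $z=\cos\varphi$, it reads
$$\mathrm{Rot}(\varphi)\begin{pmatrix}\sigma_{j,d}\,q_{j,d}\\ \bar\sigma_{j,d}\sin\varphi\;q_{j+1,d-1}\end{pmatrix}
=\begin{pmatrix}q_{j,d+1}\\ \sin\varphi\;q_{j+1,d}\end{pmatrix}. \tag{5}$$

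**Weights.** Let $H_j$ be the unique polynomial of degree at most $2m+1$ with $\rho^jH_j\equiv1\pmod{\omega^2}$. By symmetry it is even, so it has a unique expansion
$$H_j=\sum_{d=0}^m c_{j,d}\,q_{j,d}^2 .$$
Clearly $H_0=1$. Also $H_k=C^2$, because $1-\rho^kC^2$ has a double zero at each node. So the only nonzero coefficients for $j=0$ and $j=k$ are $c_{0,0}=1$ and $c_{k,m}=\ell^2$. Lemma 7 below shows that all $c_{j,d}$ are nonnegative.

For $0\le j<k$ and $0\le d\le m$, define $u_{j,d}\ge0$ recursively by
$$\sigma_{j,d}^2\,u_{j,d}-u_{j,d-1}=c_{j,d}. \tag{6}$$
Any term containing a $u$ with indices outside this range is zero.

Take squared norms in (5), multiply by $u_{j,d}$ and sum over $d$. This gives
$$H_j-u_{j,m}\,\omega^2=\rho\sum_{d=0}^m\bigl(u_{j,d}-\bar\sigma_{j,d+1}^2u_{j,d+1}\bigr)q_{j+1,d}^2 .$$
The sum on the right therefore satisfies the congruence that defines $H_{j+1}$. Hence
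$$u_{j,d}-\bar\sigma_{j,d+1}^2\,u_{j,d+1}=c_{j+1,d}. \tag{7}$$

**Coins.** For $0\le j\le k$ and $0\le d\le m$, define two vectors in the coordinates $(\uparrow,\downarrow)$:
$$\mathrm{in}_{j,d}=\bigl(\sqrt{u_{j,d-1}},\ \sqrt{u_{j-1,d}}\bigr),\qquad
\mathrm{out}_{j,d}=\bigl(\sigma_{j,d}\sqrt{u_{j,d}},\ \bar\sigma_{j-1,d+1}\sqrt{u_{j-1,d+1}}\bigr),$$
except that $\mathrm{in}_{0,0}=(1,0)$.

They have equal length whenever $(j,d)\ne(k,m)$. For $0<j<k$, this follows by equating the expressions (6) and (7) for $c_{j,d}$. For $j=0$ and $j=k$, it follows from the known values of $c_{j,d}$. Let $K_t$ rotate $\mathrm{in}_{j,t-j}$ to $\mathrm{out}_{j,t-j}$ on each level with $0\le t-j\le m$, and act trivially on the other levels.

We show by induction that after $t$ shifts, each level $j$ with $d=t-j\in[0,m]$ carries the vector
$$\sin^j\varphi\;q_{j,d}(\cos\varphi)\;\mathrm{in}_{j,d}.$$
Levels $j>t$ are empty, and the statement holds for $t=0$. After $K_t$, for $j<k$ and $d=t-j\in[0,m]$, the pair $(|j,\uparrow\rangle,|j+1,\downarrow\rangle)$ carries $\sqrt{u_{j,d}}\sin^j\varphi$ times the input vector of (5). The shift turns it into the same multiple of the output vector. These outputs are the $\uparrow$ entry for $(j,d+1)$ and the $\downarrow$ entry for $(j+1,d)$, and they cover all nonzero entries claimed at time $t+1$.

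At time $n$, the amplitude of $|k,\downarrow\rangle$ is $\sqrt{u_{k-1,m}}\,\sin^k\varphi\;q_{k,m}(\cos\varphi)$. By (7), $u_{k-1,m}=\ell^2$, so this is $g_{n,k}(\varphi)$. ∎

It remains to prove the nonnegativity used above. Similar expansions in squares of orthogonal polynomials occur in optimal design theory [DS97].

**Lemma 7.** *$c_{j,d}\ge0$ for all $0<j<k$ and $0\le d\le m$.*

*Proof.* If $m=0$ then $H_j=1$, so assume $m\ge1$. Fix $j$.

**The coefficients as derivatives.** Let $\lambda=(\lambda_0,\dots,\lambda_m)$ vary near the base point $(\lambda_{j,0},\dots,\lambda_{j,m})$. Let $J$ be the symmetric tridiagonal matrix, indexed by $0,\dots,m$, with zero diagonal and
$$J_{d-1,d}=a_d=\sqrt{\lambda_d/\lambda_{d-1}}.$$
Define a measure $\nu$ by $\int\psi\,d\nu=\lambda_0\,\psi(J)_{00}$. By the standard correspondence between Jacobi matrices and measures, $\nu$ is the unique symmetric measure on $m+1$ points whose monic orthogonal polynomials have squared norms $\lambda_d$. Its atoms and masses depend smoothly on $\lambda$. At the base point $\nu=\nu_j$, so nearby $\|J\|<1$. All derivatives below are taken at the base point.

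Put
$$G=\bigl[(1-J^2)^{-j}\bigr]_{00},\qquad \tilde G=\bigl[(1-J^2)^{-(k-j)}\bigr]_{mm},\qquad \Psi=\int\rho^{-j}d\nu=\lambda_0G .$$
The function $\rho^{-j}-H_j$ vanishes to second order at the nodes, so $\Psi$ has the same gradient as $\int H_j\,d\nu$. Moreover $\int q_{j,d}^2\,d\nu\ge\lambda_d$, with equality at the base point, so these two quantities also have the same gradient. Therefore $\partial\Psi/\partial\lambda_d=c_{j,d}$.

For $1\le d\le m$ let
$$A_d=\frac12\frac{\partial\log G}{\partial\log a_d},\qquad B_d=\frac12\frac{\partial\log\tilde G}{\partial\log a_d},$$
and set $A_0=1$ and $A_{m+1}=0$. The chain rule gives $\lambda_dc_{j,d}/\Psi=A_d-A_{d+1}$. We must show that $A_d$ is nonincreasing in $d$.

**An optimality condition.** Let $\Theta$ be the minimum of $\int\rho^{k-j}q^2\,d\nu$ over monic $q$ of degree $m$. By (3),
$$\ell^2\,\Theta\le\int\rho^{k-j}C^2\,d\nu\le\Psi,$$
with equality at the base point. So $\Psi/\Theta$ is stationary there.

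To compute $\Theta$, write $\nu=\sum_iv_i\delta_{\zeta_i}$ and $D_i=\prod_{l\ne i}(\zeta_i-\zeta_l)$. A polynomial $q$ of degree at most $m$ has $z^m$-coefficient $\sum_iq(\zeta_i)/D_i$. Cauchy–Schwarz then gives
$$\frac1\Theta=\sum_i\frac{\rho(\zeta_i)^{-(k-j)}}{v_iD_i^2}.$$
The same argument without the weight shows that the monic orthogonal polynomial $q_m$ of $\nu$ satisfies $q_m(\zeta_i)=\lambda_m/(v_iD_i)$. Since $\psi(J)_{mm}=\int\psi\,q_m^2\,d\nu/\lambda_m$, we obtain $1/\Theta=\tilde G/\lambda_m$. Thus $\Psi/\Theta=G\tilde G/\prod_da_d^2$, and stationarity says
$$A_d+B_d=1\qquad(1\le d\le m). \tag{8}$$

**A coupling.** Let $\xi$ be the positive eigenvector of $J$, with eigenvalue $z_0$. Then $\mathsf P(a,b)=J_{ab}\xi_b/(z_0\xi_a)$ is a Markov chain that moves by $\pm1$ at every step.

Run independent copies from $d-1$ and $d+1$, and merge them when they meet. Their distance is even, so they never cross. Hence $\mathsf P^l(d-1,0)\ge\mathsf P^l(d+1,0)$. The nonnegative numbers
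$$\phi_l(d)=(J^l)_{0d}/\xi_d=z_0^l\,\mathsf P^l(d,0)/\xi_0$$
therefore satisfy $\phi_l(d-1)\ge\phi_l(d+1)$.

Expand $G=\sum_r\gamma_r(J^r)_{00}$, where $\gamma_r\ge0$, and differentiate. With $\pi_d=a_d\xi_{d-1}\xi_d$,
$$\frac{A_d}{\pi_d}=\frac1G\sum_r\gamma_r\sum_{l+l'=r-1}\phi_l(d-1)\,\phi_{l'}(d).$$
After swapping $l$ and $l'$, the formula for $d+1$ differs from this one only in having $\phi_l(d+1)$ in place of $\phi_l(d-1)$. So $A_d/\pi_d$ is nonnegative and nonincreasing on $1\le d\le m$. The same argument from the end $m$ shows that $B_d/\pi_d$ is nonnegative and nondecreasing.

It follows that $A_dB_{d+1}\ge A_{d+1}B_d$ for $1\le d<m$. By (8), this is $A_d\ge A_{d+1}$. Finally, $A_0-A_1=B_1\ge0$ and $A_m-A_{m+1}=A_m\ge0$. ∎

### 3.5 Combining the Lemmas

*Proof of Theorem 3.* In the Hadamard basis of the answer bit, a query acts on the addressed cell as $I$ or $I-2\Pi$. The rank-one projectors $\Pi$ and $E$ are at angle $\theta$, so $\|[I-2\Pi,E]\|=\sin2\theta$. A query is thus a $2\theta$-step, and Lemmas 4 and 5 give the upper bound.

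For the lower bound, assume $n=N-k\ge k$ and let $\beta=\min\{2\theta,\alpha_{n,k}\}$. Split the domain into $k$ large parts, with one search register for each. We analyze the algorithm when each part has solution fraction exactly $p$. This suffices, because its success probability is continuous in these fractions, and they converge to $p$ in probability as the parts grow.

Start each register in a known state $|a\rangle$, a superposition of the uniform state on its part and a dummy non-solution. Choose it so that its overlap with the uniform state $|g\rangle$ on the solutions is $\sin(\beta/2)$. Write
$$|g\rangle=\sin(\beta/2)|a\rangle+\cos(\beta/2)|v\rangle,\qquad v\perp a .$$
The Grover iterate uses one query and acts as $\mathrm{Rot}(\beta)$ on $(a,v)$.

Let $|\Xi_j\rangle$ have its first $j$ registers in state $v$ and the others in state $a$. Using a pointer register, encode
$$|j,\uparrow\rangle=|\Xi_j\rangle|j\rangle,\qquad |j,\downarrow\rangle=|\Xi_j\rangle|j-1\rangle . \tag{9}$$
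Number the search registers from $0$. One Grover iterate on the register named by the pointer implements $U_\beta$. Coins need no queries, because $a$ is known and so $j$ can be read coherently from $|\Xi_j\rangle$. By Lemma 6, measuring the level after $n$ queries gives $|\Xi_k\rangle$ with probability $\tau_{n,k}(2\theta)$.

One more query per register converts $v$ to $g$. Apply the inverse iterate, controlled on a qubit whose $|1\rangle$-amplitude is $1/(2\cos(\beta/2))$. The result is
$$\sin(\beta/2)|a\rangle|1\rangle+\cos(\beta/2)|v\rangle|\chi\rangle$$
for a known qubit state $\chi$. Resetting the qubit, controlled on whether the register is $a$, leaves $|g\rangle$. ∎

## 4 Chains of PoWs and the Bitcoin Backbone

### 4.1 The Chain-of-PoWs Problem

Identify $X=\{0,1\}^\kappa$ with $\{0,\dots,2^\kappa-1\}$. Let $Y$ be a finite set of nonces, let $S=\{x\in X:x<T\}$, and let $p=T/2^\kappa$.

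> **Problem Chain-of-PoWs.**
> **Given:** $x_0\in X$ and a joint oracle for independent uniformly random functions $h_0,\dots,h_{k-1}:X\times Y\to X$.
> **Goal:** output $y_0,\dots,y_{k-1}$ such that $x_{i+1}:=h_i(x_i,y_i)\in S$ for all $i$.

Let $P_{\rm chain}(N,k)$ be the optimal success probability with $N$ queries. By the *sparse limit* we mean any sequence of parameters with $p\to0$ and $p|Y|/\kappa\to\infty$. The second condition says that nonces are plentiful.

**Theorem 8 (Main Theorem).** *Let $\alpha_p=\arccos\frac{1-2p}{1-p}$.*

1. *For all $N$, $k$, $Y$ and $p\le1/2$,*
$$P_{\rm chain}(N,k)\le\tau_{N+k,k}(\alpha_p)\le\left(\frac{e^2(N/k+1)^2\,p}{2(1-p)}\right)^k .$$
2. *Fix $k$ and $t>0$. In the sparse limit, if $N\sqrt{2p}\to t$, then both $P_{\rm chain}(N,k)$ and $\tau_{N+k,k}(\alpha_p)$ tend to $\Phi_k(t)$.*

### 4.2 Hardness of Chain-of-PoWs

A reduction to $k$-BerSearch would lose a factor $\sqrt2$ in the number of queries, so we analyze hash queries directly.

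**Lemma 9.** *A query to a uniformly random function into $X$ is an $\alpha_p$-step.*

*Proof.* In the Hadamard basis of the answer register, the query multiplies the addressed cell by a character of $X$. The trivial character commutes with $E$. Any other character has the form $\Pi_+-\Pi_-$, where $\Pi_\pm$ project onto two halves $X_\pm$ of $X$. It commutes with $\Pi$, so by (2) its commutator with $E$ has norm $2\|\Delta\|$, where
$$\Delta=\Pi_+\bigl(|\bar s\rangle\langle\bar s|-|\bot\rangle\langle\bot|\bigr)\Pi_- .$$
Let $r_\pm=|X_\pm\setminus S|/|X|$. Then
$$\langle\bot|\Pi_\pm|\bot\rangle=\frac12,\qquad \langle\bar s|\Pi_\pm|\bar s\rangle=\frac{r_\pm}{1-p},\qquad \langle\bar s|\Pi_\pm|\bot\rangle=\frac{r_\pm}{\sqrt{1-p}} .$$
The Frobenius norm is therefore given by
$$\|\Delta\|_F^2=\frac{r_+r_-}{(1-p)^2}+\frac14-\frac{2r_+r_-}{1-p}=\frac14-r_+r_-\frac{1-2p}{(1-p)^2}.$$
Since $r_++r_-=1-p$ and $r_\pm\le1/2$, we have $r_+r_-\ge(1-2p)/4$. Hence $4\|\Delta\|^2\le1-\cos^2\alpha_p$. ∎

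*Proof of Theorem 8, part 1.* A chain is verified by reading the cells $(i,x_i,y_i)$ in order, and these cells are distinct. Also $\alpha_p\ge\theta$, because $\cos\alpha_p\le1-p\le\cos\theta$. Lemmas 4, 5 and 9 give the first inequality. The second follows from Lemma 2(2) and $\sin^2\alpha_p\le2(1-\cos\alpha_p)=2p/(1-p)$. ∎

### 4.3 An Optimal Miner

Let $T'$ be the power of two in $[T,2T)$. Call a nonce *valid* for $(i,x)$ if its hash is below $T$, and *nearly valid* if its hash is below $T'$. The second condition says that a fixed number of leading bits vanish.

Let $\eta=(\kappa/(p|Y|))^{1/4}$. Call the oracle *regular* if, for every $(i,x)$, the fractions $\hat p$ of valid nonces and $\hat p'$ of nearly valid nonces are within a factor $1\pm\eta$ of their means. By Chernoff and union bounds, this fails with probability at most $4k2^\kappa e^{-\eta^2p|Y|/3}$. For $k\le2^\kappa$, both $\eta$ and this probability tend to $0$ in the sparse limit.

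A *block register* has basis states $|\emptyset\rangle$ and $|y\rangle|x'\rangle$. Let $|\mathrm{sol}_{i,x}\rangle$ be the uniform superposition of $|y\rangle|h_i(x,y)\rangle$ over valid $y$.

**Lemma 10.** *Fix $\beta\in(0,\pi/2]$. In the sparse limit there is a circuit, controlled by $(i,x)$, that makes $(1+o(1))\beta/\sqrt{2p}$ queries and acts on $(|\emptyset\rangle,|\mathrm{sol}_{i,x}\rangle)$ as $\mathrm{Rot}(\beta)$ up to error $o(1)$. The error bound is uniform over all $(i,x)$ and all regular oracles.*

*Proof.* Let $a,g,g',b$ be the uniform superpositions of $|y\rangle|0\rangle$ over all nonces, the valid nonces, the nearly valid nonces, and the nonces that are not nearly valid. Let $O$ be the query that XORs the leading bits into the second field. It fixes $g$ and $g'$, and swaps $b$ with a vector $Ob$ whose second field is nonzero. Put
$$c=\frac{b-Ob}{\sqrt2},\qquad v=\sqrt{1-\hat p'}\,g'-\sqrt{\hat p'}\,b .$$
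Differences like $b-Ob$ are familiar from adversary-bound algorithms for general oracles [BY23].

**Rotating toward nearly valid nonces.** Let $D$ be the reflection that fixes the vectors with second field $0$ that are orthogonal to $a$, and negates their orthogonal complement. It needs no query.

On $\mathrm{span}(g',b,Ob)$ we have $O=I-2|c\rangle\langle c|$ and $D=2|v\rangle\langle v|-I$. Also $\langle v|c\rangle=-\sin\delta$, where $\sin\delta=\sqrt{\hat p'/2}$. Thus $DO$ rotates the plane of $c$ and $v$ by $2\delta$, from $c$ toward $v$. It fixes the component of $g$ orthogonal to $g'$.

Let $\mathcal W=\mathrm{span}(c,g,g')$ and $\Gamma=|g'\rangle\langle c|-|c\rangle\langle g'|$. The rotated plane has an orthonormal basis $(c,\tilde v)$ with $\|\tilde v-g'\|=O(\sqrt p)$. Hence, on $\mathcal W$ and uniformly in $r$,
$$(DO)^r=e^{2r\delta\Gamma}+O(\sqrt p).$$

**Removing invalid nonces.** We cancel the unwanted part of this rotation with periodic sign flips, as in dynamical decoupling [VL98]. Let $Z$ negate the nonces that are nearly valid but not valid. It costs two queries, preserves $\mathcal W$, and satisfies
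$$\Gamma+Z\Gamma Z=2\sqrt{\hat p/\hat p'}\;\bigl(|g\rangle\langle c|-|c\rangle\langle g|\bigr).$$
Take $M=\lceil p^{-1/4}\rceil$ and $r=\lceil\beta/(2M\sqrt{2p})\rceil$, so that $r\delta=O(1/M)$. On $\mathcal W$,
$$\bigl(Z(DO)^r\bigr)^2=e^{2r\delta(\Gamma+Z\Gamma Z)}+O(\sqrt p+M^{-2}).$$
The ideal operator preserves $\mathcal W$, so errors add over $M$ repetitions. Up to error $O(p^{1/4})$, the result rotates $(c,g)$ by
$$4Mr\delta\sqrt{\hat p/\hat p'}=\beta+o(1).$$
This uses $2M(r+2)=(1+o(1))\beta/\sqrt{2p}$ queries.

**Changing the basis.** Add a flag qubit in state $|0\rangle$ and do the following.

1. Unless the register is $\emptyset$, XOR the full hash into the second field.
2. Swap the known states $|\emptyset\rangle|0\rangle$ and $|a\rangle|-\rangle$.
3. Apply $O$ controlled on the flag.
4. Flip the flag if the second field is nonzero.

Since $\|a-b\|$ and $\langle a|g\rangle$ are $O(\sqrt p)$, these two queries map $\emptyset$ to $c$ and $\mathrm{sol}_{i,x}$ to $g$, with the flag reset, up to error $O(\sqrt p)$. Apply this map, then the rotation, then the inverse map. ∎

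*Proof of Theorem 8, part 2.* We have $\alpha_p/\sqrt{2p}\to1$. By Lemma 2(1), the upper bound of part 1 tends to $\Phi_k(t)$.

For the lower bound, fix $t'\in(0,t)$ and $n\ge\max\{k,t\}$, and let $\beta=\min\{t'/n,\alpha_{n,k}\}$. Assume that the oracle is regular.

Use $k$ block registers, all of which are $\emptyset$ in the state $|\Xi_0\rangle$. Obtain $|\Xi_{j+1}\rangle$ from $|\Xi_j\rangle$ by putting $|\mathrm{sol}_{j,x_j}\rangle$ in register $j$, where for $j\ge1$ the value $x_j$ is the second field of register $j-1$. Every basis state in $|\Xi_k\rangle$ is a valid chain.

Encode the level walk as in (9). The level is the number of nonempty registers, so coins need no queries. When the pointer equals $j$, apply Lemma 10 to register $j$ with control $(j,x_j)$. This implements $U_\beta$ up to error $o(1)$.

The $n$ shifts use at most $(1+o(1))t'/\sqrt{2p}$ queries, which is eventually at most $N$. By Lemma 6, the walk outputs a chain with probability at least $\tau_{n,k}(t'/n)-o(1)$. Now let $t'\to t$ and then $n\to\infty$. ∎

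### 4.4 Consequences for the Bitcoin Backbone Protocol

**Corollary 11 (Mining rate).** *Fix $0<\epsilon\le1$.*

1. *If $k\ge(1+\epsilon)(N+k)\sin\alpha_p$, then $P_{\rm chain}(N,k)\le\exp(-\epsilon^{3/2}k/3)$.*
2. *In the sparse limit, if $k\to\infty$, $k\le2^\kappa$ and $N\sqrt{2p}\ge(1+\epsilon)k$, then $P_{\rm chain}(N,k)\to1$.*

*Proof.* For part 1, apply Theorem 8 and Lemma 2(2) with $w^2\ge1-(1+\epsilon)^{-2}\ge3\epsilon/4$.

For part 2, fix $k_0$ with $3k_0^{1/3}\le\epsilon k_0/4$, and assume that the oracle is regular. By Lemma 2(3), the miner above extends any chain by $k_0$ blocks, or by any smaller number, with probability $1-o(1)$, uniformly over the chain. An attempt costs at most $(1+\epsilon/2)k_0/\sqrt{2p}$ queries, including classical verification.

Repeat any attempt that fails. We need $\lceil k/k_0\rceil$ successes, and the budget allows $\Omega(k)$ spare attempts. The expected number of failures in $O(k)$ attempts is $o(k)$, so Markov's inequality completes the proof. ∎

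In the backbone model [GKL15], let $f$ be the probability that some honest party finds a PoW in a round. Let the adversary make $Q$ quantum queries per round. The analysis of [CGK+23] derives common prefix and chain quality from the requirement that the adversary gain fewer than $(1-\epsilon)f(1-f)s$ blocks in $s$ rounds. It bounds the probability of a violation by the Chain-of-PoWs probability with $N=sQ$, under the condition
$$Q\le\frac{(1-\epsilon)f(1-f)}{(1+\epsilon)\,e\sqrt p}.$$
By Corollary 11(1), that probability is at most $\exp(-\epsilon^{3/2}(1-\epsilon)f(1-f)s/3)$ as soon as
$$Q\le(1-\epsilon)f(1-f)\left(\frac1{(1+\epsilon)\sin\alpha_p}-1\right).$$
As $p\to0$, this allows $e/\sqrt2\approx1.92$ times as many adversarial queries.

Conversely, suppose that $Q\ge(1+\epsilon)f/\sqrt{2p}$. By Corollary 11(2), in a long race the adversary's private chain outgrows the honest one, which gains at most $(1+o(1))fs$ blocks. So within the Chain-of-PoWs abstraction, the new condition is optimal up to the factor $1-f$.

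**On the scope of the model.** We take the reduction from backbone security to Chain-of-PoWs from [CGK+23] as given. It charges each window for its own queries, and we do not analyze quantum memory carried into a window. Also, the constant $\sqrt2$ refers to standard hash queries. If the predicate $h<T$ can also be evaluated at unit cost, then such a query is a $2\theta$-step, and the hardness bound becomes $\tau_{N+k,k}(2\theta)$.

## A Comparison with Earlier Query Bounds

| Work | Problem | Upper bound on the success probability |
|---|---|---|
| [HM21], as restated in [CGK+23] | $k$-BerSearch | $2(8eN\sqrt p/k)^k+2^{-k}$ |
| [CGLS24] | $k$ preimages | $(4e^2(N/k+1)^2p)^k$ |
| [CGK+23] | Chain-of-PoWs | $(e^2(N/k+1)^2p)^k$ |
| Theorem 3 | $k$-BerSearch | $\tau_{N+k,k}(2\theta)$, attained with $N+2k$ queries |
| Theorem 8 | Chain-of-PoWs | $\tau_{N+k,k}(\alpha_p)$, attained in the sparse limit |

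*Table 2: Hardness bounds.*

Section 3 of [CGK+23] also states the bound
$$4(1-p)p^k\Bigl(\sum_{i\le k}(1-p)^{i/2}\tbinom Ni\Bigr)^2$$
for $k$-BerSearch. Theorem 3 shows that this expression is too small. Take $k=2$, $p\to0$ and $2N\sqrt p\to t$. The expression tends to $t^4/16$, whereas our algorithm achieves $\Phi_2(t)=t^4/\pi^2+O(t^6)$, which is larger for small $t$. The argument there assigns amplitude $\sqrt p$ to each of the first $k-1$ increases of the level, while a query can supply $2\sqrt{p(1-p)}$. Their chain bound (1) remains valid, since it follows from Theorem 8.

## B Explicit Estimates: Proof of Lemma 2

**Part 1.** The function $g_{n,k}$ is a trigonometric polynomial of degree $n$ bounded by $1$. By Bernstein's inequality, $\sqrt{\tau_{n,k}}$ is $n$-Lipschitz.

Next, $g_{n,k}(r\varphi)$ is $\sin^k\varphi$ times a polynomial in $\cos\varphi$ of degree $rn-k$. Lemma 1 therefore gives $\tau_{n',k}(\alpha)\ge\tau_{n,k}(r\alpha)$ whenever $n'\ge rn$ and $r\alpha\le\pi/2$.

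Put $\Phi_k(t)=\sup_{n\ge t}\tau_{n,k}(t/n)$, and suppose that $n'\to\infty$ and $n'\alpha\to t$. The Lipschitz bound gives $\limsup\tau_{n',k}(\alpha)\le\Phi_k(t)$. For each fixed $n\ge t$, taking $r=\lfloor n'/n\rfloor$ gives $\liminf\tau_{n',k}(\alpha)\ge\tau_{n,k}(t/n)$. So the limit is $\Phi_k(t)$.

By uniqueness in (3),
$$g_{n,1}(\varphi)=\sin n\varphi,\qquad g_{n,2}(\varphi)=-\cos\Bigl(n\arccos\bigl(\cos\varphi\,\cos\tfrac{\pi}{2n}\bigr)\Bigr).$$
Indeed, each has the required form and alternates between $\pm1$ at $n-k+1$ points. Setting $\varphi=t/n$ and letting $n\to\infty$ gives the formulas for $\Phi_1$ and $\Phi_2$. They reach $1$ at $t=\pi/2$ and $t=\sqrt3\pi/2$.

**Part 2.** We use an exponential weight, as in the multiplicative adversary method [Spa08]. For $\eta\ge0$ and $0\le\varphi\le\alpha$, each $2\times2$ block of $e^{\eta L}U_\varphi e^{-\eta L}$ has determinant $1$ and squared Frobenius norm $2+4\sin^2\varphi\sinh^2\eta$. Its operator norm is therefore
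$$\exp\bigl(\operatorname{arsinh}(\sin\varphi\sinh\eta)\bigr)\le\exp(\sin\alpha\sinh\eta).$$
Coins commute with $L$, so Lemma 6 gives
$$\sqrt{\tau_{n,k}(\alpha)}\le\exp(t\sinh\eta-k\eta).$$
For $t\le2k$, take $e^\eta=2k/t$ to get the first bound, which is trivial for $t>2k$. For $t<k$, take $\eta=\operatorname{artanh}w$, so that $t\sinh\eta=kw$. Finally, $\operatorname{artanh}w-w\ge w^3/3$.

**Part 3.** Let $\psi(\varphi)=\sin^k\varphi\;C^{(k)}_m(\cos\varphi)$, where $C^{(k)}_m$ is the Gegenbauer polynomial. By [Sze75, §4.7],
$$\psi''+V\psi=0,\qquad V=n^2-\frac{k(k-1)}{\sin^2\varphi}.$$
The function $\psi$ is positive and increasing just to the right of $0$, and $|\psi|$ is symmetric about $\pi/2$. So $\psi$ has a first positive critical point $\varphi_1\le\pi/2$.

The potential $V$ is nondecreasing on $(0,\pi/2]$. We have $V(\varphi_1)>0$, since otherwise $\psi$ would be convex up to $\varphi_1$. On $[\varphi_1,\pi/2]$, the quantity $\psi^2+\psi'^2/V$ has derivative $-\psi'^2V'/V^2\le0$. Hence $|\psi|\le\psi(\varphi_1)$ everywhere. Applying Lemma 1 to $(\psi/\psi(\varphi_1))^2$ gives $\tau_{n,k}(\varphi_1)=1$.

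It remains to show that $n\sin\varphi_1\le k+3\zeta$, where $\zeta=k^{1/3}$. We may assume that some $\varphi_0<\varphi_1$ has $n\sin\varphi_0=k+\zeta$. On $[\varphi_0,\varphi_1)$,
$$V\ge\Omega^2:=n^2\Bigl(1-\frac{k^2}{(k+\zeta)^2}\Bigr).$$
On this interval the angle $\arctan(\Omega\psi/\psi')$ stays in $(0,\pi/2)$ and has derivative at least $\Omega$. Therefore $\varphi_1-\varphi_0\le\pi/(2\Omega)$, and
$$n\sin\varphi_1\le k+\zeta+\frac\pi2\cdot\frac{k+\zeta}{\sqrt{\zeta(2k+\zeta)}}\le k+\Bigl(1+\frac{\pi}{\sqrt3}\Bigr)\zeta<k+3\zeta .$$
The middle inequality uses $3(k+\zeta)^2\le4k(2k+\zeta)$, which holds because $\zeta\le k$. ∎
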